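\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}\newcommand{\N}{{\mathbb N}}\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E\,}}\newcommand{\Prm}{{\mathbb P}}
\newcommand{\q}{{\rm q}}\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}\newtheorem{proposition}{Proposition}
\begin{document}
\title{The Exact Order of Quantum Vector Valued Mean Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the minimal error of quantum algorithms which use
$n\le N/200$ queries to compute the mean of $N$ vectors from the unit ball of $L_p^M$ in the norm of $L_q^M$.
For $p=q=\infty$ and $n\le M$ the order is $\min(1,\sqrt{\log(2+M/n)/n})$. Thus the factor $\sqrt{\log M}$ of the
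Monte Carlo method is replaced by the factor from Spencer's discrepancy theorem, and quantum algorithms can beat
randomized ones by an unbounded factor even when the dimension exceeds the number of queries.
For $n\le M$ we also characterize the minimal error in every Orlicz norm.
\end{abstract}

\section{Introduction}

With $n$ queries, a quantum algorithm computes the mean of a bounded scalar sequence with error of order $n^{-1}$,
against $n^{-1/2}$ for classical randomized algorithms \cite{BHMT02,NW99}. Heinrich \cite{Hei04} proved that for
sequences with values in $L_p^M$ this advantage disappears, up to logarithmic factors, when $n\le c_0M$.
For $n>M$ it partly returns. This was shown by Cornelissen, Hamoudi, and Jerbi \cite{CHJ22}, whose upper bound was
improved by Tang \cite{Tan25}. For $n\le M$ and the Euclidean norm, \cite{CHJ22} also contains a sharp lower bound
in terms of the trace of the covariance. To our knowledge, no algorithm better than Monte Carlo has been known for Heinrich's
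problem with $n\le M$. In $L_\infty^M$, which is the problem of computing $M$ means simultaneously, this left a gap
of at least $\sqrt{\log M}$.

We find the exact order for all $p$, $M$ and $n\le N/200$, also when the error is measured in a different space
$L_q^M$ (Theorem \ref{theo:2}). In $L_\infty^M$ with $n\le M$ it is
$$
\min\left(1,\sqrt{\frac{\log(2+M/n)}{n}}\right),
$$
so neither the known lower bound nor the Monte Carlo upper bound is sharp. The upper estimates come from a new
algorithm. It takes a Monte Carlo approximation and, with $O(n)$ further queries, clips all coordinates of its error
at a level exceeded by roughly $n$ of them, although it is not told which coordinates these are.
The same algorithm is optimal in every Orlicz norm (Theorem \ref{theo:3}).
Consequences, among them the exact order of the many sums problem, are discussed in Section \ref{sec:5}.

\section{Notation}

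For $x\in\R^M$ let $|x|_p$ be the usual $\ell_p$ norm. The space $L_p^M$ is $\R^M$ with the norm
$\|x\|_p=M^{-1/p}|x|_p$. We write $\bar p=\min(p,2)$, $t_+=\max(t,0)$ and $\log=\log_2$. The symbols $\eps_l$, also with
several indices, denote independent random signs. Except in Theorem \ref{theo:1}, the positive constants
$c,c_1,c_2$ are absolute. Their values may change from place to place.

Let $B$ be the unit ball of a symmetric norm on $\R^M$, that is, a norm invariant under permutations and sign changes
of the coordinates. Let $G$ be $\R^M$ with a second norm. For $f:\{0,\dots,N-1\}\to B$ we want to approximate
$$
S_Nf=\frac1N\sum_{i=0}^{N-1}f(i)\in G .
$$
We use the model of \cite{Hei02,Hei04}. A query acts on three registers of qubits by
$$
Q_f\ket i\ket x\ket y=\ket i\ket{x\oplus\beta(f(\iota(i)))}\ket y\qquad(i\in Z),
$$
and as the identity for $i\notin Z$. Here $\oplus$ is modular addition, and the set $Z$, the index map $\iota$ and the
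coding $\beta$ are chosen by the algorithm. An algorithm with $n$ queries applies $U_nQ_f\cdots U_1Q_fU_0$ to a basis
state, where the $U_i$ are unitary and independent of $f$. It then measures, and maps the outcome $\ell$ to some
$\varphi(\ell)\in G$. Let $e_n^\q(B,G)$ be the infimum of all $\epsilon$ for which such an algorithm has, on every input,
error at most $\epsilon$ with probability at least $3/4$. The dependence on $N$ is suppressed.
If $B$ is the unit ball of $L_p^M$ and $G=L_q^M$, we write $e_n^\q(p,q)$. The quantity
$e_n^\q(S_N,\mathcal B_\infty^N(L_p^M))$ of \cite{Hei04} is $e_n^\q(p,p)$.

For upper bounds we let $\beta$ round all coordinates towards zero on a fine grid. This preserves $B$ and changes
$S_Nf$ arbitrarily little, and our query counts will not depend on the grid. So we may assume that the values of $f$
lie in a fixed finite subset of $B$, and identify them with their codes. Let $F$ be the finite set of these inputs.
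Let $H$ be the state space of the first two registers, and put
$$
\omega_f=N^{-1/2}\sum_{i=0}^{N-1}\ket i\ket{f(i)}\in H,\qquad R_f=2\Pi_f-I,
$$
where $\Pi_f$ is the orthogonal projection onto $\omega_f$. One query prepares $\omega_f$. Conjugating $Q_f$ with
$\ket x\mapsto\ket{-x}$ gives $Q_f^{-1}$, and $R_f$ is a fixed reflection conjugated with $Q_f$. Hence $R_f$ costs
two queries, also when controlled by a qubit.

We shall use one intermediate measurement, whose outcome influences the later unitaries but not the number of queries.
It is removed as usual, by keeping the register and controlling those unitaries on it.

\section{Mean Computation}

For comparison we collect the earlier estimates.
\begin{theorem}\label{theo:1}
Let $1\le p\le\infty$. With constants depending on $p$, for $4<n\le c_0\min(M,N)$,
$$
c_1\lambda_p(n)\,n^{1/\bar p-1}\le e_n^\q(p,p)\le c_2\,n^{1/\bar p-1}
\begin{cases}1&\text{if }p<\infty\\ \sqrt{\log(M+1)}&\text{if }p=\infty,\end{cases}
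$$
where $\lambda_p(n)=(\log n)^{1-2/p}$ for $p<2$ and $\lambda_p(n)=(\log\log n)^{-3/2}(\log\log\log n)^{-1}$ for $p\ge2$.
Moreover, for $p\ge2$ and all $n$,
$$
e_n^\q(p,\infty)\le c\sqrt M\log(M+1)/n .
$$
\end{theorem}
The first statement is from \cite{Hei04}. The second follows from \cite{Tan25}, and it is weaker than the Monte Carlo bound in $L_\infty^M$
when $n\le M$. Neither is used below. Put
$$
\bar n=\min(n,M),\qquad \Delta=\Big(\frac1p-\frac1q\Big)_+,\qquad \kappa=\min\big(p,\,q,\,n,\,\log(2+M/n)\big),
$$
and note that $\kappa\ge 1$. We shall prove that the true order of $e_n^\q(p,q)$ is
\begin{equation}\label{A1}
\chi_n=\frac{\bar n^{1/\bar p}}{n}\Big(\frac M{\bar n}\Big)^{\Delta}\sqrt\kappa .
\end{equation}

We begin with upper bounds. The first tool is the adversary upper bound for state conversion \cite{LMRSS11}.
We state the version we need and include the short argument of Belovs and Yolcu \cite{BY23}.

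\begin{lemma}\label{lem:1}
Let $\mathcal H,\mathcal W$ be Hilbert spaces with $\dim\mathcal H<\infty$. For $f\in F$ let $\zeta_f,\zeta_f'\in\mathcal H$
be unit vectors, $u_f\in\omega_f\otimes\mathcal W$ and $u_f'\in\omega_f^\perp\otimes\mathcal W$. Suppose that
\begin{equation}\label{A2}
\ip{\zeta_f}{\zeta_g}-\ip{\zeta'_f}{\zeta'_g}=\ip{u_f}{u'_g}+\ip{u'_f}{u_g}\qquad(f,g\in F).
\end{equation}
Then for each $T\in\N$ there is a circuit with $2T$ queries which, for every $f\in F$, takes
$T^{-1/2}(\zeta_f,\dots,\zeta_f)\in\mathcal H^{\oplus T}$ to a state whose squared distance from
$T^{-1/2}(\zeta'_f,\dots,\zeta'_f)$ is at most $2(\|u_f\|^2+\|u'_f\|^2)/T$.
\end{lemma}
\begin{proof}
Since $F$ and $\dim H$ are finite, we may assume $\dim\mathcal W<\infty$. Let $v_f=(u_f+u'_f)/\sqrt2$.
Then $R_fv_f=(u_f-u'_f)/\sqrt2$, so the right-hand side of (\ref{A2}) equals $\ip{v_f}{v_g}-\ip{R_fv_f}{R_gv_g}$.
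Thus the families $(\zeta_f\oplus R_fv_f)_{f\in F}$ and $(\zeta'_f\oplus v_f)_{f\in F}$ have the same Gram matrix, and one
unitary $U$ maps the first to the second.

We work in $\mathcal H^{\oplus T}\oplus(H\otimes\mathcal W)$. For $t=1,\dots,T$, apply $R_f$ to the last summand,
and then $U$ to the $t$-th and the last summand. This maps $T^{-1/2}(\zeta_f,\dots,\zeta_f,v_f)$ to
$T^{-1/2}(\zeta'_f,\dots,\zeta'_f,v_f)$. Omitting $v_f$ at both ends causes an error of at most $2T^{-1/2}\|v_f\|$.
\end{proof}

Next we compute the expectation of a vector valued function of $k$ samples. The cost of the $k$ samples is paid only once,
and otherwise $k$ enters through its square root. This saving goes back to quantum walk search \cite{Amb07,MNRS11}.
Xiong \cite{Xio26} used it, with logarithmic overhead, for a scalar collision statistic. Reading off all coordinates from one
displaced wave function is the idea of Jordan \cite{Jor05}, used also in \cite{CHJ22,Tan25}.
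We must avoid a union bound over the coordinates, and therefore take a product wave function supported in a cube.
Product densities of this kind also underlie the recent proofs of the Koml\'os conjecture \cite{GFL26,KL26}.

Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $\{0,\dots,N-1\}$.

\begin{proposition}\label{pro:1}
Let $k\in\N$, $\tau,V>0$, and let $Y:B^k\to\R^M$ be any mapping. Put
$$
\nu_f=\E Y(f(\xi_1),\dots,f(\xi_k)),\qquad V_f=\E|Y(f(\xi_1),\dots,f(\xi_k))-\nu_f|_2^2 .
$$
There is an algorithm with $k+2\lceil128\pi\sqrt{kV}/\tau\rceil$ queries whose output $\tilde\nu$ satisfies
$|\tilde\nu-\nu_f|_\infty\le\tau$ with probability at least $63/64$ for every $f\in F$ with $V_f\le V$.
\end{proposition}
\begin{proof}
Let $\psi(x)=\prod_{j=1}^M\tau^{-1/2}\cos(\pi x_j/(2\tau))$ on $[-\tau,\tau]^M$, and $\psi=0$ elsewhere. Then $\psi$ is
a unit vector of $L_2(\R^M)$, belongs to the Sobolev space $W_2^1(\R^M)$, and
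\begin{equation}\label{A3}
\ip{\partial_i\psi}{\partial_j\psi}=\frac{\pi^2}{4\tau^2}\,\delta_{ij}.
\end{equation}
For $0\le t\le1$ put
$$
\Psi_f(t)=\omega_f^{\otimes k}\otimes\psi(\cdot-t\nu_f).
$$
This is a continuously differentiable path in $H^{\otimes k}\otimes L_2(\R^M)$. We shall convert $\Psi_f(0)$, which is prepared
with $k$ queries, into $\Psi_f(1)$.

Regard the coordinates $Y_j$ of $Y$ as real diagonal operators on $H^{\otimes k}$. The operator
$D=\sum_jY_j\otimes\partial_j$ is independent of $f$ and skew-symmetric on $H^{\otimes k}\otimes W_2^1(\R^M)$. Define
$$
\Gamma_f(t)=\frac{d}{dt}\Psi_f(t)+D\Psi_f(t)=\sum_{j=1}^M(Y_j-\nu_{f,j})\,\omega_f^{\otimes k}\otimes(\partial_j\psi)(\cdot-t\nu_f).
$$
By skew-symmetry,
\begin{equation}\label{A4}
\frac d{dt}\ip{\Psi_f(t)}{\Psi_g(t)}=\ip{\Psi_f(t)}{\Gamma_g(t)}+\ip{\Gamma_f(t)}{\Psi_g(t)},
\end{equation}
and by (\ref{A3}), $\|\Gamma_f(t)\|^2=\pi^2V_f/(4\tau^2)$. The definition of $\nu_f$ gives $\Pi_f^{\otimes k}\Gamma_f(t)=0$.
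The projections
$$
P_{f,l}=\Pi_f^{\otimes(l-1)}\otimes(I-\Pi_f)\otimes I\qquad(1\le l\le k)
$$
are mutually orthogonal with sum $I-\Pi_f^{\otimes k}$. So $\Gamma_f(t)=\sum_lP_{f,l}\Gamma_f(t)$ is an orthogonal decomposition.

Let $\Sigma_l$ exchange the first and the $l$-th copy of $H$. It is independent of $f$ and fixes all $\Psi_f(t)$. Let $\mathcal W$
be the space of square integrable functions on $\{1,\dots,k\}\times[0,1]$, with counting times Lebesgue measure, taking values in
$H^{\otimes(k-1)}\otimes L_2(\R^M)$. With $\gamma^2=\frac{\pi}{2\tau}\sqrt{V/k}$ set
$$
u_f(l,t)=-\gamma\,\Psi_f(t),\qquad u'_f(l,t)=\gamma^{-1}\Sigma_lP_{f,l}\Gamma_f(t).
$$
Then $u_f\in\omega_f\otimes\mathcal W$, $u'_f\in\omega_f^\perp\otimes\mathcal W$, and
$$
\ip{u_f}{u'_g}=-\int_0^1\ip{\Psi_f(t)}{\Gamma_g(t)}\,dt .
$$
Integrating (\ref{A4}) we obtain (\ref{A2}) with $\zeta_f=\Psi_f(0)$ and $\zeta'_f=\Psi_f(1)$. If $V_f\le V$, then
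$$
\|u_f\|^2+\|u'_f\|^2=\gamma^2k+\frac{\pi^2V_f}{4\gamma^2\tau^2}\le\frac{\pi\sqrt{kV}}{\tau}.
$$

It remains to specify $\mathcal H$ and the measurement. The cubes $C_f=\nu_f+[-\tau,\tau]^M$, $f\in F$, generate a finite
partition of $\R^M$ into cells. Let $\mathcal V$ be spanned by the restrictions of $\psi$ and of all $\psi(\cdot-\nu_f)$ to the cells,
and let $\mathcal H=H^{\otimes k}\otimes\mathcal V$. The space $\mathcal V$ has an orthonormal basis each element of which lives on one cell.
We measure in this basis and output a fixed point of that cell. Outcomes outside $\mathcal H^{\oplus T}$ give the output $0$.
On the state $T^{-1/2}(\zeta'_f,\dots,\zeta'_f)$ the output lies in $C_f$ with certainty. So the failure probability is at most
the squared distance in Lemma \ref{lem:1}. For $T=\lceil128\pi\sqrt{kV}/\tau\rceil$ this is at most $1/64$.
\end{proof}

Denote the error vector of the Monte Carlo method by
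$$
d=\frac1n\sum_{l=1}^nf(\xi_l)-S_Nf .
$$
The next result is the central step. We apply Proposition \ref{pro:1} to the soft-thresholded difference between a fresh
Monte Carlo mean and one computed before. Thresholding changes the expectation only a little in each coordinate, but it removes most of the variance.

\begin{proposition}\label{pro:2}
Let $n\in\N$, $\tau>0$ and $c_*=6500$. There is an algorithm with at most $c_*n$ queries which first runs the
Monte Carlo method, with error $d$, and then produces an output $z$ with the following property. If $f\in F$ satisfies
\begin{equation}\label{A5}
\sum_{j=1}^M\E(|d_j|-\tau)_+^2\le n\tau^2,
\end{equation}
then with probability at least $7/8$,
$$
|z_j-(S_Nf)_j|\le\min(|d_j|,6\tau)\qquad\text{for all }j .
$$
\end{proposition}
\begin{proof}
Write $\mu=S_Nf$. By measuring $n$ copies of $\omega_f$ we obtain the Monte Carlo mean $\hat\mu=\mu+d$.
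Let $\vartheta(t)={\rm sign}(t)(|t|-2\tau)_+$ and define $Y:B^n\to\R^M$ by
$$
Y_j(x_1,\dots,x_n)=\vartheta\Big(\frac1n\sum_{l=1}^nx_{lj}-\hat\mu_j\Big).
$$
For fixed $\hat\mu$ let $\nu_f$ and $V_f$ be as in Proposition \ref{pro:1} with $k=n$. Since $|\vartheta(t)-t|\le2\tau$,
\begin{equation}\label{A6}
|\hat\mu+\nu_f-\mu|_\infty\le2\tau .
\end{equation}
On a fresh sample, $Y_j=\vartheta(d'_j-d_j)$ with an independent copy $d'$ of $d$. Hence
$|Y_j|\le(|d'_j|-\tau)_++(|d_j|-\tau)_+$. By (\ref{A5}), the expectation of $V_f$ over $\hat\mu$ is at most $4n\tau^2$.
So $V_f\le V:=64n\tau^2$ with probability at least $15/16$.

Now run the algorithm of Proposition \ref{pro:1}. In total we use $2n+2\lceil1024\pi n\rceil\le c_*n$ queries.
By (\ref{A6}), with probability at least $1-1/16-1/64>7/8$, each $\mu_j$ lies in the interval
$I_j=\hat\mu_j+\tilde\nu_j+[-3\tau,3\tau]$. Let $z_j$ be the point of $I_j$ nearest to $\hat\mu_j$.
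If $\mu_j\in I_j$, then $|z_j-\mu_j|$ is at most $6\tau$ and at most $|\hat\mu_j-\mu_j|$.
\end{proof}

In the following application, the choice of the auxiliary exponent and the interpolation are those used by Reis and Rothvoss \cite{RR23}
for vector balancing.

\begin{corollary}\label{cor:1}
For all $1\le p,q\le\infty$ and $n,M,N\in\N$ we have $e_n^\q(p,q)\le c\chi_n$.
\end{corollary}
\begin{proof}
The zero algorithm has error at most $M^\Delta\le n^2\chi_n$, which settles $n<c_*$. Also, $\chi_n$ changes by a
bounded factor when $n$ does. So it suffices to prove $e_{c_*n}^\q(p,q)\le c\chi_n$ for all $n$.

If $\kappa=n$, then $\bar n=n$ and $n^\Delta\le n^{1/n}\le2$. Hence $M^\Delta\le2\chi_n$, and the zero algorithm suffices again.
Otherwise $\kappa=\min(p,q,\log(2+M/n))$, and we put
$$
s=\min(p,\max(2,\kappa)),\qquad\delta=2\sqrt s\,n^{1/\bar s-1},\qquad\tau=\delta\,(M/n)^{1/s}.
$$
Then $s\le2\kappa$ and $\bar s=\bar p$. By symmetrization and Khintchine's inequality with constant $\sqrt s$ (see \cite{LT91}),
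$$
\E|d_j|^s\le\Big(\frac{2\sqrt s}n\Big)^s\,\E\Big(\sum_{l=1}^nf(\xi_l)_j^2\Big)^{s/2}\le\delta^s\,\E|f(\xi_1)_j|^s .
$$
Since $s\le p$, it follows that $\E\|d\|_s^s\le\delta^s$.

We check (\ref{A5}). If $s\ge2$, then $(|t|-\tau)_+^2\le\tau^{2-s}|t|^s$, so the sum in (\ref{A5}) is at most
$\tau^{2-s}M\delta^s=n\tau^2$. If $s<2$, it is at most
$$
\E|d|_2^2\le n^{-1}\max_i|f(i)|_2^2\le n^{-1}M^{2/s}\le n\tau^2 .
$$
By Proposition \ref{pro:2} and Markov's inequality, with probability at least $3/4$ we have both
$$
\|z-S_Nf\|_s\le8\delta\qquad\text{and}\qquad\|z-S_Nf\|_\infty\le6\tau .
$$
If $n>M$, then $\kappa<2$, so $s=\bar p$ and $\tau=2\sqrt s\,M^{1/\bar p}/n\le c\chi_n$. If $n\le M$, H\"older's inequality gives
$$
\|z-S_Nf\|_q\le8\delta\,(M/n)^{(1/s-1/q)_+}\le16\delta\,(M/n)^\Delta\le c\chi_n .
$$
The second inequality is clear if $s\ge\min(p,q)$. If $s<\min(p,q)$, then $s\ge\kappa=\log(2+M/n)$, so that $(M/n)^{1/s}\le2$.
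\end{proof}

We turn to lower bounds, for which we prepare two lemmas. The first combines the polynomial method \cite{BBC01} with
a dimension count in the spirit of \cite{FGGS99}.

\begin{lemma}\label{lem:2}
Let $n,m,r\in\N$ with $mr\le N$, let $a_1,\dots,a_m\in B$ and $\epsilon>e_n^\q(B,G)$. Then there is a set
$W\subseteq\{0,\dots,r\}^m$ such that
$$
|W|\ge\frac34(r+1)^m\binom{2n+m}{m}^{-1}
$$
and $\|\sum_i(w_i-w'_i)a_i\|_G\le4\epsilon mr$ for all $w,w'\in W$.
\end{lemma}
\begin{proof}
Let $u=\lfloor N/(mr)\rfloor\ge N/(2mr)$, and fix $mr$ disjoint sets of $u$ indices each. For $g\in\{0,1\}^{m\times r}$ let
$f_g$ be equal to $g_{ik}a_i$ on the set with label $(i,k)$, and zero elsewhere. Then $S_Nf_g=(u/N)\sum_iw_ia_i$, where
$w_i=\sum_kg_{ik}$.

Take an algorithm with $n$ queries and error at most $\epsilon$. Each matrix entry of $Q_{f_g}$ depends on at most one bit of $g$.
So the probability of an outcome $\ell$ is a multilinear polynomial in $g$ of degree at most $2n$. Let $\pi_\ell(w)$ be its average
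over all $g$ with row sums $w$. A monomial with $k_i$ variables from row $i$ has average $\prod_i\binom{w_i}{k_i}/\binom r{k_i}$.
Thus $\pi_\ell$ is a polynomial in $w$ of degree at most $2n$, and the matrix $(\pi_\ell(w))_{w,\ell}$ has rank $L\le\binom{2n+m}m$.

Choose $L$ rows which span a parallelepiped of maximal volume. By Cramer's rule, every row is a combination of these with
coefficients in $[-1,1]$. The rows are probability vectors, so
$$
\sum_\ell\max_w\pi_\ell(w)\le L .
$$
Let $W_\ell$ be the set of all $w$ with $\|\varphi(\ell)-(u/N)\sum_iw_ia_i\|_G\le\epsilon$. Then
$$
\frac34(r+1)^m\le\sum_\ell\sum_{w\in W_\ell}\pi_\ell(w)\le L\max_\ell|W_\ell|,
$$
and the largest $W_\ell$ has the required properties.
\end{proof}

The second lemma is a counterpart of the volume lower bounds of discrepancy theory.

\begin{lemma}\label{lem:3}
Let $m\le n\le N/200$, and let $A$ be an $m\times m$ matrix with columns of Euclidean length $1$ and $|\det A|\ge e^{-m/2}$.
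If $a_1,\dots,a_m\in B$ and $\theta>0$ satisfy
$$
\Big\|\sum_iw_ia_i\Big\|_G\ge\frac\theta m|Aw|_1\qquad(w\in\R^m),
$$
then $e_n^\q(B,G)\ge\theta/(800n)$.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma \ref{lem:2} with $\epsilon=\theta/(800n)$ and $r=\lfloor200n/m\rfloor$.
Since $\binom{2n+m}m\le(3en/m)^m$, we get $|W|\ge\frac34(200/(3e))^m>18^m$. Moreover, $|A(w-w')|_1\le m$ for $w,w'\in W$.

The centered box whose edges are the Gram--Schmidt vectors of the columns of $A$ tiles $\R^m$ under translation by $A\Z^m$.
It has volume $|\det A|$ and edges of length at most $1$. So it lies in $\{|x|_2\le\sqrt m/2\}$, and hence in $\{|x|_1\le m/2\}$. Consequently,
$$
|W|\,|\det A|\le{\rm vol}\{|x|_1\le3m/2\}=\frac{(3m)^m}{m!}\le(3e)^m .
$$
This gives $|W|\le(3e^{3/2})^m<14^m$, a contradiction.
\end{proof}

\begin{proposition}\label{pro:3}
For all $1\le p,q\le\infty$ and $n\le N/200$ we have $e_n^\q(p,q)\ge c\chi_n$.
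\end{proposition}
\begin{proof}
For $M_1\le M$ there is a linear map $J:\R^{M_1}\to\R^M$ with
\begin{equation}\label{A7}
\|Jx\|_p\le\|x\|_p,\qquad\|Jx\|_q\ge\tfrac12(M/M_1)^\Delta\|x\|_q .
\end{equation}
Indeed, for $p\le q$ multiply by $(M/M_1)^{1/p}$ and append zeros. For $p>q$ repeat each coordinate $\lfloor M/M_1\rfloor$ times
and append zeros.

Let $p\le2$, so that $\kappa\le2$. Take $M_1=m=\bar n$, $A=I$ and $a_i=m^{1/p}Je_i$, where $e_i$ are the unit vectors.
By (\ref{A7}) and $\|x\|_q\ge\|x\|_1$, Lemma \ref{lem:3} applies with $\theta=\frac12\bar n^{1/p}(M/\bar n)^\Delta$, as required.

Let $p>2$ and $k=\lfloor\kappa\rfloor$. Either $k=1$, or $M\ge2n$, $\bar n=n\ge k$ and $2^{k-1}\le1+M/(2n)\le M/n$.
Let $h$ be the largest power of two with $kh\le\bar n$. Put $m=kh>\bar n/2$ and $M_1=2^{k-1}h$. In both cases $M_1\le M$.

Index the coordinates of $\R^{M_1}$ by pairs $(\sigma,j)$, where $\sigma\in\{-1,1\}^k$, $\sigma_1=1$, and $1\le j\le h$.
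Let $O$ be the $h\times h$ Walsh matrix, and define $m$ vectors with entries $\pm1$ by
$$
x_{li}(\sigma,j)=\sigma_lO_{ji}\qquad(1\le l\le k,\ 1\le i\le h).
$$
Let $w=(w_1,\dots,w_k)$ with $w_l\in\R^h$, and $x=\sum_{l,i}w_{li}x_{li}$. For each $j$, one of the $2^{k-1}$ choices of $\sigma$ gives
$|x(\sigma,j)|=\sum_l|(Ow_l)_j|$. Since $k\le q$,
$$
\|x\|_q\ge2^{-(k-1)/q}\,\frac1h\sum_{l=1}^k|Ow_l|_1\ge\frac{k\sqrt h}{2m}\,|Aw|_1,
$$
where $A=h^{-1/2}(O\oplus\dots\oplus O)$ is orthogonal. We have $k\sqrt h=\sqrt{km}\ge\frac12\sqrt{\kappa\bar n}$.
Furthermore, $M_1\le2^k\bar n$ and $k\Delta\le k/p\le1$ imply $(M/M_1)^\Delta\ge\frac12(M/\bar n)^\Delta$.
By (\ref{A7}), Lemma \ref{lem:3} applies to the vectors $Jx_{li}$ with $\theta=n\chi_n/16$.
\end{proof}

Corollary \ref{cor:1} and Proposition \ref{pro:3} together give the main result. Here $\asymp$ means equality up to absolute
constant factors, which do not even depend on $p$ and $q$.

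\begin{theorem}\label{theo:2}
For all $1\le p,q\le\infty$ and $n,M,N\in\N$ with $n\le N/200$,
$$
e_n^\q(p,q)\asymp
\begin{cases}
n^{1/\bar p-1}\Big(\dfrac Mn\Big)^{(1/p-1/q)_+}\sqrt{\min\big(p,q,n,\log(2+M/n)\big)}&\text{if }n\le M\\[2mm]
M^{1/\bar p}\,n^{-1}&\text{if }n>M .
\end{cases}
$$
In particular, if also $n\le M$, then
$$
e_n^\q(S_N,\mathcal B_\infty^N(L_p^M))\asymp
\begin{cases}
n^{-1+1/p}&\text{if }1\le p\le2\\
n^{-1/2}\sqrt{\min\big(p,n,\log(2+M/n)\big)}&\text{if }2\le p\le\infty .
\end{cases}
$$
\end{theorem}

\section{Orlicz Norms}

The optimality of Proposition \ref{pro:2} is not special to $L_p$ spaces. Let $B$ be the unit ball of any symmetric norm.
Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $\Phi(0)=0$, and let $\ell_\Phi^M$ be $\R^M$ with the norm
$$
\|x\|_\Phi=\inf\Big\{t>0:\ \sum_j\Phi(|x_j|/t)\le1\Big\}.
$$
We replace $\Phi$ above the level $1/n$ by a parabola. With $b=\Phi^{-1}(1/n)$ put
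$$
\Phi_n(t)=\begin{cases}\Phi(t)&\text{if }t\le b\\ t^2/(nb^2)&\text{if }t>b,\end{cases}
\qquad\tilde\Phi_n(t)=\int_0^t\frac{\Phi_n(s)}s\,ds .
$$
Since $\Phi_n(s)/s$ is nondecreasing, $\tilde\Phi_n$ is convex and $\Phi_n(t/2)\le\tilde\Phi_n(t)\le\Phi_n(t)$. Hence
$$
\|a\|_*=\inf\Big\{t>0:\ \sum_{j=1}^M\E\tilde\Phi_n\Big(\frac1t\Big|\sum_{l=1}^n\eps_la_{lj}\Big|\Big)\le1\Big\}
$$
is a norm on $n$-tuples $a=(a_1,\dots,a_n)$ of vectors in $\R^M$. The number $\Theta_n=\max_{a\in B^n}\|a\|_*$ takes over the role
which type constants play in the randomized setting.

\begin{theorem}\label{theo:3}
For all $B$ and $\Phi$ as above and $n\le\min(M,N/200)$,
$$
e_n^\q(B,\ell_\Phi^M)\asymp\Theta_n/n .
$$
\end{theorem}
\begin{proof}
{\it Upper bound.} Let $t=4\Theta_n/n$ and $\tau=bt$. By symmetrization,
$$
\sum_j\E\Phi_n(|d_j|/t)\le\sum_j\E\tilde\Phi_n\Big(\frac1{\Theta_n}\Big|\sum_{l=1}^n\eps_lf(\xi_l)_j\Big|\Big)\le1 .
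$$
By the definition of $\Phi_n$, this implies both (\ref{A5}) and $\sum_j\E\Phi(\min(|d_j|,\tau)/t)\le1$.
By Markov's inequality and convexity, the vector $(\min(|d_j|,\tau))_j$ has norm at most $8t$ with probability at least $7/8$.
So Proposition \ref{pro:2} gives $e^\q_{c_*n}(B,\ell_\Phi^M)\le48t$.

For $n'\le n$ we have $\Phi_{n'}\le(n/n')\Phi_n$, and therefore $\Theta_{n'}\le(n/n')\Theta_n$. For $n\ge c_*$ the claim follows by
applying the above to $n'=\lfloor n/c_*\rfloor$. For $n<c_*$ we use the zero algorithm, whose error is at most $2\Theta_1\le2n\Theta_n$.

{\it Lower bound.} By scaling $B$ we may assume $\Theta_n=1$. Let $\varrho$ be the largest Euclidean norm of a vector in $B$ with
at most $n$ nonzero coordinates, and let $K=10^4$.

Assume first that $200K^2\varrho^2>b^2$. Take an extremal vector supported on the first $n$ coordinates, and apply a random signed
permutation of these. The expected squared distance of the result from any $i$-dimensional subspace of $\R^n$ is $\varrho^2(1-i/n)$.
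Choosing $n$ such vectors in turn, we obtain the columns of a matrix $\varrho A$ with $(\det A)^2\ge n!/n^n\ge e^{-n}$.
Jensen's inequality gives $\|x\|_\Phi\ge(bn)^{-1}\sum_{j\le n}|x_j|$. So Lemma \ref{lem:3} applies with $m=n$ and $\theta=\varrho/b\ge c$.

From now on let
\begin{equation}\label{B1}
200K^2\varrho^2\le b^2 .
\end{equation}
Fix $a\in B^n$ with $\|a\|_*=1$. For $J\subseteq\{1,\dots,n\}$ let $a_J$ be obtained by setting $a_l=0$ for $l\notin J$.
If $|J|\le n/8$, we can repeat each $a_l$, $l\in J$, eight times within an element of $B^n$. Since
$\E|\eps_1+\dots+\eps_8|\ge2$, Jensen's inequality gives $2\|a_J\|_*\le\Theta_n=1$. By the triangle inequality,
\begin{equation}\label{B2}
\|a_J\|_*\ge1/2\qquad\text{whenever }|J|\ge7n/8 .
\end{equation}
Consider the $200n$ random vectors $x_{li}=(\eps_{lij}a_{lj})_{j=1}^M\in B$, where $l\le n$ and $i\le200$.
Call $v\in\{-1,0,1\}^{n\times200}$ spread if at least $7n/8$ of its rows are nonzero. Fix a spread $v$ and let
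$X=K\sum_{l,i}v_{li}x_{li}$. The coordinates $X_j$ are independent. Keeping one nonzero entry in each nonzero row, we get from
Jensen's inequality and (\ref{B2}) that $\sum_j\E\tilde\Phi_n(2|X_j|/K)\ge1$. Hence
\begin{equation}\label{B3}
\sum_j\E\Phi_n(|X_j|)\ge K/2 .
\end{equation}
By (\ref{B1}), $\sum_{j\in I}\E X_j^2\le nb^2$ for every set $I$ of at most $n$ coordinates. Thus fewer than $n$ coordinates have
$\E X_j^2>b^2$. As $\Phi_n(t)\le1/n+t^2/(nb^2)$, they contribute at most $2$ to (\ref{B3}).

For the other coordinates we use Kahane's inequality for Rademacher sums,
$$
\Prm\{|X_j|>s+t\}\le4\,\Prm\{|X_j|>s\}\,\Prm\{|X_j|>t\}\qquad(s,t>0),
$$
see \cite[Chapter 1]{KW92}. Integration in $t$ gives $\E(|X_j|-b)_+^2\le4b^2\,\Prm\{|X_j|>b\}$, and so
$\E X_j^21_{\{|X_j|>b\}}\le10b^2\,\Prm\{|X_j|>b\}$. With $\eta_j=\min(\Phi(|X_j|),1/n)$, this yields
$\E\Phi_n(|X_j|)\le10\,\E\eta_j$ for these $j$. Altogether, $\sum_{j=1}^M\E\eta_j\ge(K/2-2)/10>499$.
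Since $e^{-t}\le1-t/2$ on $[0,1]$,
$$
\Prm\{\|X\|_\Phi\le1\}\le\Prm\Big\{\sum_j\eta_j\le1\Big\}\le e^n\prod_j\E e^{-n\eta_j}\le e^{-248n}<3^{-200n}.
$$
We can therefore fix the signs so that $\|\sum_{l,i}v_{li}x_{li}\|_\Phi>1/K$ for all spread $v$.

Apply Lemma \ref{lem:2} to these vectors, with $m=200n$, $r=1$ and any $\epsilon>e_n^\q(B,\ell_\Phi^M)$. We obtain
$$
|W|\ge\tfrac34\,2^{200n}(101e)^{-2n}>2^{176n}.
$$
At most $2^n2^{175n}$ elements of $\{0,1\}^{n\times200}$ agree with a given one in more than $n/8$ rows. So two elements of $W$
have a spread difference, and $800\,\epsilon n>1/K$.
\end{proof}

\section{Comments}\label{sec:5}

Theorem \ref{theo:2} shows how far the conclusion of \cite{Hei04} extends once logarithms are counted. For fixed $p<\infty$
and $n\le\min(M,N/200)$, the Monte Carlo method is optimal in $L_p^M$ among quantum algorithms up to a constant. For $p=\infty$ it is not.
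The randomized minimal error is of order $\min(1,\sqrt{\log(M+1)/n})$ for $n\le c_0\min(M,N)$, see \cite[Sections 3 and 4]{Hei04}.
For $n\ge\log M$ the quantum error is thus smaller by a factor of order
$$
\sqrt{\frac{\log M}{\log(2+M/n)}} .
$$
This tends to infinity exactly when $M\to\infty$ and $M=n^{1+o(1)}$. It reaches $\sqrt{\log N}$ for $M=N$ and $n$ a small fixed fraction of $N$.

The many sums problem of \cite{Hei04} asks for $N^{-1}\sum_if(i)a(i)$, where the vectors $a(i)\in B$ are known and the scalars
$f(i)\in[-1,1]$ are queried. Theorems \ref{theo:2} and \ref{theo:3} hold unchanged for the supremum over $a$ of its minimal error.
The inputs in Lemma \ref{lem:2} are already of this form. In the upper bounds, one reads a basis state $\ket i\ket x$ of $H$ as the vector $x\,a(i)$.
By inverting the rate for $p=q=\infty$ we find that, for $\epsilon\le c$, the number of queries needed to compute $M$ means of numbers in $[-1,1]$, each to
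accuracy $\epsilon$, is of order
$$
\min\Big(N,\ \frac{\sqrt M}\epsilon,\ \frac{\log(2+M\epsilon^2)}{\epsilon^2}\Big).
$$

The rates are familiar from discrepancy theory. For $p=q=\infty$ and $n\le M$, the quantity $n\chi_n$ is of order $\min(n,\sqrt{n\log(2M/n)})$, which is
Spencer's bound \cite{Spe85} for $M$ sets on $n$ points. For $2\le p\le q$ it is, after renormalization and apart from the trivial bound, the partial coloring
bound of Reis and Rothvoss \cite{RR23}. Selecting a subsample of low discrepancy in the usual way requires reading the input.
The quantum algorithm reaches the same accuracy with $O(n)$ queries.

As in \cite{Hei04}, we have counted queries only. The unitary in Lemma \ref{lem:1} comes from an equality of Gram matrices, and we
make no claim about the number of gates needed to implement it. We also do not determine the exact order for arbitrary norms when $n\le M$.

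\end{document}
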